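\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbf{P}_n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vect}{\mathrm{vec}}

\title{A short proof of the necessity of Bessel-Legendre\\
LMI conditions for time-delay systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bessel-Legendre inequality generates a sequence of linear matrix
inequalities (LMI), each of which certifies the stability of a linear system
with one constant delay. Bajodek, Seuret and Gouaisbaut obtained the converse:
for a stable system, the LMI are feasible at an explicit order. We give a
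shorter proof of this theorem, including the order. The solution we exhibit is
a Gram matrix, so the positivity condition is immediate. The negativity
condition follows from an exact identity whose only error terms are the two
endpoint values of one Legendre remainder. No uniform approximation of the
Lyapunov matrix is needed, and the resulting order never exceeds the original
one.

\medskip
\noindent\emph{Keywords:} Time-delay systems; LMI; Lyapunov matrix; Legendre
polynomials; Converse theorems.
\end{abstract}

\section{Introduction}

Quadratic Lyapunov-Krasovskii functionals are used in two ways for linear
delay systems. In the first, the functional has finitely many free parameters,
which are found by solving linear matrix inequalities (LMI). The conditions of
Seuret and Gouaisbaut~\cite{SG15} are of this kind. They are indexed by the
number $n$ of Legendre moments of the state that enter the functional, and each
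is sufficient for stability. In the second, the derivative is prescribed and
the functional is computed from the delay Lyapunov matrix~\cite{KZ03,Kh13}.
Restricting this complete functional to a finite-dimensional space gives
necessary conditions in the form of positivity tests, see~\cite{EM14} and, for
Legendre polynomials,~\cite{BGS23}.

Several works relate the complete functional to finitely parameterized ones.
Peet and Bliman~\cite{PB11} showed that polynomial kernels suffice, and Scholl,
Hagenmeyer and Gr\"oll~\cite{SHG22} approximated the functional through the
Legendre-tau method. For the Bessel-Legendre LMI themselves, the converse
theorem is due to Bajodek, Seuret and Gouaisbaut~\cite{BSG22}: stability
implies feasibility at an explicit order $N^\ast$. Their proof, the only one we
know of, replaces two kernels of the complete functional by Legendre
expansions on two different intervals. It requires three uniform error
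estimates, one of which involves fourth derivatives. It also uses a symmetry
property of the error and a coercivity bound for the complete functional.

This note reproves their theorem without these ingredients. It rests on two
observations.
\begin{itemize}
\item The LMI only involve polynomial histories. The exact functional can
therefore be restricted to such histories, with no prior approximation of its
kernels. This gives a Gram matrix, which is automatically positive
semidefinite.
\item With this choice, orthogonality cancels the whole error in the derivative
condition, apart from two boundary terms. The Cauchy-Schwarz inequality shows
that these are $O(n^{-1/2})$.
\end{itemize}
The restricted matrix is essentially the one tested for positivity
in~\cite{BGS23}. The endpoint estimates are of a type familiar from $hp$ finite
elements~\cite{HSS02,WH03}. Our contribution is the identity of
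Lemma~\ref{lem:identity}, which shows that this matrix also solves the
derivative condition.

Section~\ref{sec:lmi} states the LMI. Section~\ref{sec:exist} proves that they
are feasible from an order $N_0$ onwards, and Section~\ref{sec:order} checks
that $N_0\le N^\ast$. Section~\ref{sec:num} compares the two orders on an
example. The appendix proves the endpoint estimates.

\medskip
\noindent\emph{Notations:} $\mathbb{S}^m$ and $\mathbb{S}^m_+$ are the sets of
symmetric and of positive definite matrices of size $m$. We write
$\mathcal{H}(M)=M+M^\top$, $\otimes$ for the Kronecker product, and $\vect(M)$
for the stacked columns of $M$. Euclidean and spectral norms are denoted by
$|\cdot|$. For a function $f$ on $[0,h]$, we use the normalized norm
$\|f\|^2=\frac1h\int_0^h|f(\tau)|^2\dd\tau$.

\section{LMI stability conditions for time-delay systems}\label{sec:lmi}

\subsection{System data}

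We study the system
\begin{equation}\label{eq:sys}
\dot x(t)=Ax(t)+A_dx(t-h),\qquad t\ge0,
\end{equation}
with $h>0$ and $A,A_d\in\R^{n_x\times n_x}$. As in~\cite{BSG22}, we write
$A_d=BC$ with $B,C^\top\in\R^{n_x\times n_z}$ and $|C|=1$.

\begin{definition}
System~\eqref{eq:sys} is globally exponentially stable (GES) if, for some
$\kappa,\mu>0$, every solution with piecewise continuous initial function
$\varphi$ on $[-h,0]$ obeys $|x(t)|\le\kappa e^{-\mu t}\sup|\varphi|$ for
$t\ge0$.
\end{definition}

\subsection{Legendre polynomials}

Let $l_k$ be the Legendre polynomial of degree $k$ on $[0,1]$. We only use the
classical relations
\begin{equation}\label{eq:leg}
\begin{gathered}
\int_0^1l_jl_k=\frac{\delta_{jk}}{2k+1},\qquad l_k(1)=1,\qquad l_k(0)=(-1)^k,\\
l_{k+1}'-l_{k-1}'=2(2k+1)\,l_k\quad(k\ge1).
\end{gathered}
\end{equation}
For $n\ge1$, set
\[
\ell_n=\begin{bmatrix}l_0&\cdots&l_{n-1}\end{bmatrix}^\top\otimes I_{n_z},
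\qquad \mathcal{I}_n^1=\mathrm{diag}(1,3,\dots,2n-1),
\qquad \mathcal{I}_n=\mathcal{I}_n^1\otimes I_{n_z}.
\]
Let $\mathcal{L}_n=\mathcal{L}_n^1\otimes I_{n_z}$, where the $(i,j)$ entry of
$\mathcal{L}_n^1$ is $(2j-1)(1-(-1)^{i+j})$ for $1\le j\le i\le n$ and zero for
$j>i$. Then~\eqref{eq:leg} gives $\int_0^1\ell_n\ell_n^\top=\mathcal{I}_n^{-1}$
and, by telescoping, $\ell_n'=\mathcal{L}_n\ell_n$.

The next lemma is the only approximation result that we need.

\begin{lemma}\label{lem:end}
Let $n\ge3$ and $\tau\in\{0,h\}$.
\begin{itemize}
\item[(i)] Every $\R^{n_z}$-valued polynomial $p$ of degree less than $n$
satisfies $|p(\tau)|\le n\|p\|$.
\item[(ii)] Let $g:[0,h]\to\R^{n_z}$ be of class $C^2$, and let $q$ be its
$L^2$-orthogonal projection onto the polynomials of degree less than $n$. Then
\[
|g(\tau)-q(\tau)|\le\frac{h^2\|g''\|}{\sqrt{20\,n^3}}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
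See Appendix~\ref{app:end}.
\end{proof}

\subsection{The LMI conditions}

The conditions of order $n$, in the unknowns
$(\Pn,R,S)\in\mathbb{S}^{n_x+nn_z}\times\mathbb{S}^{n_z}_+\times
\mathbb{S}^{n_z}_+$, are
\begin{subequations}\label{eq:lmi}
\begin{align}
\Phi_n^+&=\Pn+\begin{bmatrix}0&0\\0&\frac1h\mathcal{I}_n^1\otimes S
\end{bmatrix}\succ0,\label{eq:lmi+}\\
\Phi_n^-&=\begin{bmatrix}
\mathcal{H}(\Pn\mathbf{A}_n)+\Psi&\Pn\mathbf{B}_n\\
\mathbf{B}_n^\top\Pn&-S\end{bmatrix}\prec0,\label{eq:lmi-}
\end{align}
\end{subequations}
where
\[
\mathbf{A}_n=\begin{bmatrix}A&0\\\ell_n(1)C&-\frac1h\mathcal{L}_n\end{bmatrix},
\quad
\mathbf{B}_n=\begin{bmatrix}B\\-\ell_n(0)\end{bmatrix},
\quad
\Psi=\begin{bmatrix}C^\top(hR+S)C&0\\0&-\frac1h\mathcal{I}_n^1\otimes R
\end{bmatrix}.
\]
Feasibility of~\eqref{eq:lmi} at any order implies that~\eqref{eq:sys} is
GES, see~\cite{SG15} and~\cite[Theorem~2]{BSG22}. We do not use this fact, and
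turn to its converse.

\section{Necessity of the LMI conditions: existence of an order}
\label{sec:exist}

Throughout this section, system~\eqref{eq:sys} is GES. The proof has four
steps, one per subsection.

\smallskip
\noindent\underline{Step 1.} \emph{Recall the basic properties of the Lyapunov
matrix.}\\
\underline{Step 2.} \emph{Take a Gram matrix for $\Pn$, which
settles~\eqref{eq:lmi+}.}\\
\underline{Step 3.} \emph{Compute the quadratic form of $\Phi_n^-$ exactly.}\\
\underline{Step 4.} \emph{Bound its two boundary terms, which
settles~\eqref{eq:lmi-}.}

\subsection{The Lyapunov matrix}

Let $K$ be the fundamental matrix, that is, the matrix solution
of~\eqref{eq:sys} with $K(0)=I_{n_x}$ and $K(t)=0$ for $t<0$. Both $K$ and
$\dot K$ decay exponentially. The Lyapunov matrix is
\[
U(\tau)=\int_0^\infty K^\top(t)K(t+\tau)\dd t,\qquad\tau\in\R.
\]
Since $K$ vanishes at negative times, a shift of $t$ gives
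\begin{equation}\label{eq:corr}
\int_0^\infty K^\top(t-\tau)K(t-\sigma)\dd t=U(\tau-\sigma),
\qquad\tau,\sigma\ge0.
\end{equation}
The following properties are standard~\cite[Chapter~2]{Kh13}. We include their
short proof.

\begin{lemma}\label{lem:U}
The function $U$ is continuous, and its restrictions to $[-h,0]$ and to $[0,h]$
are of class $C^2$. Moreover,
\begin{subequations}\label{eq:U}
\begin{align}
U(-\tau)&=U^\top(\tau),\label{eq:sym}\\
U'(\tau)&=U(\tau)A+U(\tau-h)A_d\qquad(\tau>0),\label{eq:dyn}\\
U'(0^+)-U'(0^-)&=\mathcal{H}\big(U'(0^+)\big)=-I_{n_x}.\label{eq:jump}
\end{align}
\end{subequations}
\end{lemma}
\begin{proof}
Transposing~\eqref{eq:corr} gives~\eqref{eq:sym}. The Laplace transform of $K$
is a right inverse of $sI_{n_x}-A-e^{-sh}A_d$, hence also a left inverse, so
$\dot K(t)=K(t)A+K(t-h)A_d$ for almost every $t>0$. On $[0,\infty)$,
differentiation under the integral gives
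$U'(\tau)=\int_0^\infty K^\top(t)\dot K(t+\tau)\dd t$, and~\eqref{eq:dyn}
follows. At $\tau=0$, the same formula gives
$\mathcal{H}(U'(0^+))=\int_0^\infty\frac{\mathrm d}{\mathrm dt}(K^\top K)\dd t
=-I_{n_x}$, while $U'(0^-)=-U'(0^+)^\top$ by~\eqref{eq:sym}. Finally, $U$ is
continuous on $[0,\infty)$, hence on $\R$ by~\eqref{eq:sym}.
Applying~\eqref{eq:dyn} and~\eqref{eq:sym} twice gives the $C^2$ regularity.
\end{proof}

The order will depend on the system only through the constant
\begin{equation}\label{eq:gamma}
\gamma=h^2|B|\rho+h^2|B|^2(1+h\rho),
\qquad\text{where}\quad\rho=\max_{\tau\in[0,h]}|U''(\tau)|.
\end{equation}

\subsection{Choice of the matrices $\Pn$, $R$ and $S$}

Define
\begin{equation}\label{eq:PRS}
\Pn=\int_0^\infty X_n^\top(t)X_n(t)\dd t,\qquad
R=\frac1{3h}I_{n_z},\qquad S=\frac13I_{n_z},
\end{equation}
where
\[
X_n(t)=\begin{bmatrix}K(t)&\quad\displaystyle\frac1h\int_0^h
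K(t-\sigma)B\,\ell_n^\top(\sigma/h)\,\mathcal{I}_n\dd\sigma\end{bmatrix}.
\]
In words, $\Pn$ represents the energy $\int_0^\infty|x(t)|^2\dd t$ of the
solutions for which the history of $Cx$ is a polynomial of degree less than
$n$.

\begin{lemma}\label{lem:pos}
The matrices~\eqref{eq:PRS} satisfy~\eqref{eq:lmi+} for every $n\ge1$.
\end{lemma}
\begin{proof}
Both terms of $\Phi_n^+$ are positive semidefinite. If the quadratic form of
the second vanishes at $\begin{bsmallmatrix}x\\\zeta\end{bsmallmatrix}$, then
$\zeta=0$. That of the first then equals $\int_0^\infty|K(t)x|^2\dd t$, which
is positive for $x\neq0$ because $K(0^+)=I_{n_x}$.
\end{proof}

\subsection{An exact expression for $\Phi_n^-$}

Fix vectors $x\in\R^{n_x}$, $\zeta\in\R^{nn_z}$ and $w\in\R^{n_z}$, and put
$\xi=\begin{bsmallmatrix}x\\\zeta\end{bsmallmatrix}$. We represent $\zeta$ by
the polynomial $p(\tau)=\frac1h\ell_n^\top(\tau/h)\mathcal{I}_n\zeta$, of degree
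less than $n$. By orthogonality,
\begin{equation}\label{eq:p}
\zeta=\int_0^h\ell_n(\tau/h)p(\tau)\dd\tau,\qquad
\|p\|^2=\frac1{h^2}\zeta^\top\mathcal{I}_n\zeta.
\end{equation}
For $\tau\in[0,h]$, let
\begin{equation}\label{eq:y}
y(\tau)=U(\tau)x+\int_0^hU(\tau-\sigma)Bp(\sigma)\dd\sigma,
\qquad g(\tau)=B^\top y(\tau).
\end{equation}
Let $q$ be the orthogonal projection of $g$ onto the polynomials of degree less
than $n$, and let $r=g-q$.

\begin{lemma}\label{lem:identity}
With the matrices~\eqref{eq:PRS},
\begin{equation}\label{eq:identity}
\begin{aligned}
\begin{bmatrix}\xi\\w\end{bmatrix}^\top\Phi_n^-
\begin{bmatrix}\xi\\w\end{bmatrix}
={}&-|x|^2+\tfrac23|Cx|^2-\tfrac13\|p\|^2-\tfrac13|w|^2\\
&+2r^\top(h)\big(p(h)-Cx\big)-2r^\top(0)\big(p(0)-w\big).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:p}, the blocks $\Psi$ and $-S$ contribute
$\frac23|Cx|^2-\frac13\|p\|^2-\frac13|w|^2$. It remains to compute
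$2\xi^\top\Pn(\mathbf{A}_n\xi+\mathbf{B}_nw)$.

We have $X_n(t)\xi=K(t)x+\int_0^hK(t-\sigma)Bp(\sigma)\dd\sigma$,
so~\eqref{eq:corr} gives
$\int_0^\infty K^\top(t-\tau)X_n(t)\xi\dd t=y(\tau)$. Therefore
\[
\Pn\xi=\begin{bmatrix}y(0)\\c\end{bmatrix},\qquad
c=\frac1h\mathcal{I}_n\int_0^h\ell_n(\tau/h)g(\tau)\dd\tau.
\]
The vector $c$ lists the first $n$ Legendre coefficients of $g$. Thus
$q^\top(\tau)=c^\top\ell_n(\tau/h)$, and $\ell_n'=\mathcal{L}_n\ell_n$ together
with~\eqref{eq:p} yields $\frac1hc^\top\mathcal{L}_n\zeta=\int_0^hp^\top q'$.
Hence $\xi^\top\Pn(\mathbf{A}_n\xi+\mathbf{B}_nw)=\Lambda(q)$, where
\[
\Lambda(f)=y^\top(0)(Ax+Bw)+f^\top(h)Cx-f^\top(0)w-\int_0^hp^\top f'.
\]

We first evaluate $\Lambda$ at $g=B^\top y$. The terms in $w$ cancel, leaving
\[
\Lambda(g)=\big(y^\top(0)A+y^\top(h)A_d\big)x-\int_0^hp^\top B^\top y'.
\]
By~\eqref{eq:y}, \eqref{eq:sym} and~\eqref{eq:dyn},
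\begin{align*}
\big(y^\top(0)A+y^\top(h)A_d\big)x
&=x^\top U'(0^+)x+\int_0^hp^\top B^\top U'x,\\
\int_0^hp^\top B^\top y'
&=\int_0^hp^\top B^\top U'x
+\int_0^h\!\!\int_0^hp^\top(\tau)B^\top U'(\tau-\sigma)Bp(\sigma)
\dd\sigma\dd\tau.
\end{align*}
The double integral is zero: since $U'(-\tau)=-U'(\tau)^\top$, exchanging
$\tau$ and $\sigma$ changes its sign. By~\eqref{eq:jump}, it follows that
$\Lambda(g)=x^\top U'(0^+)x=-\frac12|x|^2$.

Finally, $q=g-r$ and $r$ is orthogonal to $p'$. One integration by parts gives
\begin{align*}
\Lambda(q)-\Lambda(g)&=-r^\top(h)Cx+r^\top(0)w+\int_0^hp^\top r'\\
&=r^\top(h)\big(p(h)-Cx\big)-r^\top(0)\big(p(0)-w\big),
\end{align*}
which proves~\eqref{eq:identity}.
\end{proof}

\subsection{Feasibility of the LMI conditions}

The following statement contains~\cite[Theorem~4]{BSG22}.

\begin{theorem}\label{thm:main}
If system~\eqref{eq:sys} is GES, then the matrices~\eqref{eq:PRS} satisfy
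$\Phi_n^+\succ0$ and $\Phi_n^-\prec0$ for every
\[
n\ge N_0:=\max\big(3,\lfloor9\gamma^2\rfloor+1\big).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pos}, only $\Phi_n^-$ has to be considered. Take
$(x,\zeta,w)\ne0$, scaled so that $|x|^2+\|p\|^2+|w|^2=1$. Split the integral
in~\eqref{eq:y} at $\sigma=\tau$ and differentiate twice. The continuity of $U$
and the jump~\eqref{eq:jump} give
\[
y''(\tau)=U''(\tau)x+\int_0^hU''(\tau-\sigma)Bp(\sigma)\dd\sigma-Bp(\tau),
\]
where $U''$ is the classical derivative away from $0$. The integral has norm at
most $h\rho|B|\,\|p\|$. Thus $g$ is of class $C^2$ and
\[
h^2\|g''\|\le h^2|B|\big(\rho|x|+(1+h\rho)|B|\,\|p\|\big)\le\gamma.
\]
By Lemma~\ref{lem:end}(ii), $|r(0)|$ and $|r(h)|$ are at most
$\gamma/\sqrt{20n^3}$. By Lemma~\ref{lem:end}(i) and $|C|=1$,
\[
|p(h)-Cx|+|p(0)-w|\le|x|+2n\|p\|+|w|\le\sqrt{4n^2+2}\le\sqrt5\,n.
\]
The first four terms on the right of~\eqref{eq:identity} add up to at most
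$-\frac13$. Therefore
\[
\begin{bmatrix}\xi\\w\end{bmatrix}^\top\Phi_n^-
\begin{bmatrix}\xi\\w\end{bmatrix}
\le-\frac13+\frac{2\sqrt5\,n\,\gamma}{\sqrt{20n^3}}
=-\frac13+\frac{\gamma}{\sqrt n},
\]
which is negative because $n>9\gamma^2$.
\end{proof}

\begin{remark}
The lower right block of $\Pn$ differs from the one defined in~\cite{BSG22},
where $B^\top UB$ is first replaced by a polynomial on $[-h,h]$. For $n=1$,
that block is the plain average of $B^\top UB$ over $[-h,h]$, whereas ours is
the average with weight $(h-|\tau|)/h^2$. The positivity argument
of~\cite{BSG22} works with the exact moments, and its derivative argument with
the approximated kernel. Lemma~\ref{lem:identity} allows the exact moments to
be used for both.
\end{remark}

\section{Necessity of the LMI conditions: the order $N^\ast$}\label{sec:order}

The order of~\cite{BSG22} is expressed through the matrices
\begin{align*}
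\mathcal{M}&=\begin{bmatrix}
-A^\top\otimes I_{n_x}&-A_d^\top\otimes I_{n_x}\\
I_{n_x}\otimes A_d^\top&I_{n_x}\otimes A^\top\end{bmatrix},\\
\mathcal{N}&=\begin{bmatrix}I_{n_x^2}&0\\
A^\top\otimes I_{n_x}+I_{n_x}\otimes A^\top&A_d^\top\otimes I_{n_x}
\end{bmatrix}
+\begin{bmatrix}0&-I_{n_x^2}\\I_{n_x}\otimes A_d^\top&0\end{bmatrix}
e^{-h\mathcal{M}}.
\end{align*}
The matrix $\mathcal{N}$ is invertible whenever~\eqref{eq:sys} has no
characteristic root $s$ such that $-s$ is also a
root~\cite[Chapter~2]{Kh13}, and in particular when~\eqref{eq:sys} is GES. This
classical fact is what makes the formula for $N^\ast$ meaningful. It plays no
role in Theorem~\ref{thm:main}. With
$\bar\rho=\sqrt{n_x}\,e^{h|\mathcal{M}|}|\mathcal{M}^2\mathcal{N}^{-1}|$, the
constants of~\cite{BSG22} read
\begin{align*}
\varrho_1&=(\pi/2)^{3/2}\,\bar\rho\,h^2|B|,\\
\varrho_2&=\tfrac12(\pi/2)^{3/2}\sqrt{n_x}\,e^{h|\mathcal{M}|}
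|\mathcal{M}^4\mathcal{N}^{-1}|\,h^3|B|,\\
\varrho_3&=\sqrt{2\pi}\,(1+\pi h\bar\rho)\,h|B|^2.
\end{align*}
We can now recover~\cite[Theorem~5]{BSG22}.

\begin{theorem}\label{thm:order}
If system~\eqref{eq:sys} is GES, then~\eqref{eq:lmi} is feasible for every
$n\ge N^\ast$, where
\[
N^\ast=5+\left\lceil
\Big(\big(\tfrac4{1+h^2}+|A|+|B|\big)\varrho_1+\varrho_2+2\varrho_3\Big)^2
(1+h^2)^2\right\rceil.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $N^\ast\ge N_0$. We first
bound $\rho$ by the usual vectorization, as in~\cite{Kh13,BSG22}. For
$\theta\in[-h,0]$, let $Y(\theta)=U(-\theta)$ and $Z(\theta)=U(-\theta-h)$.
Relations~\eqref{eq:U} give
\begin{gather*}
Y'=-YA-ZA_d,\qquad Z'=A_d^\top Y+A^\top Z,\qquad Y(0)=Z(-h),\\
Y(0)A+A^\top Y(0)+Z(0)A_d+A_d^\top Y(-h)=-I_{n_x}.
\end{gather*}
For $v=\begin{bsmallmatrix}\vect(Y)\\\vect(Z)\end{bsmallmatrix}$, these
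equations say that $v'=\mathcal{M}v$ and $\mathcal{N}v(0)=b$, where
$b=\begin{bsmallmatrix}0\\-\vect(I_{n_x})\end{bsmallmatrix}$ has norm
$\sqrt{n_x}$. Hence
\[
|U''(-\theta)|\le|v''(\theta)|
=|e^{\theta\mathcal{M}}\mathcal{M}^2\mathcal{N}^{-1}b|\le\bar\rho.
\]
So $\rho\le\bar\rho$, and~\eqref{eq:gamma} gives
$\gamma\le\varrho_1+h\varrho_3$. Since $1+h^2\ge2h$,
\[
N^\ast\ge5+(4\varrho_1+4h\varrho_3)^2\ge5+16\gamma^2\ge N_0.\qedhere
\]
\end{proof}

\section{Numerical results}\label{sec:num}

For the first example of~\cite{BSG22}, the order $N_0$ is available in closed
form.

\begin{example}
Let $A=1$, $B=-2$ and $C=1$. The system is GES for $h<\pi/(3\sqrt3)$.
\end{example}

Here~\eqref{eq:U} gives $U''=-3U$ on $[0,h]$ and
$U'(0^+)=U(0)-2U(h)=-\frac12$. Since $|U(\tau)|\le U(0)$ by the Cauchy-Schwarz
inequality,
\[
\rho=3U(0)=\frac{\frac32+\sqrt3\sin(\sqrt3h)}{2\cos(\sqrt3h)-1}.
\]
Table~\ref{tab} compares the two orders. Although $N_0$ is much smaller, it
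remains pessimistic: according to~\cite{BSG22}, the LMI are already feasible
at $n=1$ for both delays.

\begin{table}[ht]
\centering
\caption{Orders at which feasibility is guaranteed.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
$h$&$\rho$&$\gamma$&$N_0$&$N^\ast$ as reported in~\cite{BSG22}\\
\hline
$0.1$&$1.854$&$0.084$&$3$&$75$\\
$0.5$&$9.534$&$10.534$&$999$&$10^8$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

For a stable system with one delay, the Bessel-Legendre LMI of every order
$n\ge N_0$ are solved by a Gram matrix of solutions and two multiples of the
identity. The proof consists of one exact identity and two endpoint estimates,
and it yields both the existence theorem and the explicit order
of~\cite{BSG22}. We have not tried to find the smallest feasible order, which
other choices of $(\Pn,R,S)$ may approach more closely.

\appendix

\section{Proof of Lemma~\ref{lem:end}}\label{app:end}

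Rescaling the interval reduces both claims to $h=1$. The reflection
$\tau\mapsto1-\tau$ preserves the norms and commutes with the projection, so it
is enough to treat the endpoint $\tau=1$.

\smallskip
\noindent(i) Write $p=\sum_{k<n}p_kl_k$. By~\eqref{eq:leg} and the
Cauchy-Schwarz inequality,
\[
|p(1)|^2=\Big|\sum_{k<n}p_k\Big|^2
\le\Big(\sum_{k<n}(2k+1)\Big)\Big(\sum_{k<n}\frac{|p_k|^2}{2k+1}\Big)
=n^2\|p\|^2.
\]

\noindent(ii) Let $r=g-q$ and
\[
m=\frac{l_{n+1}-l_{n-1}}{4(2n+1)}+\frac{l_n-l_{n-2}}{4(2n-1)}.
\]
By~\eqref{eq:leg}, $m(0)=m(1)=0$ and $m'=\frac12(l_n+l_{n-1})$, so that
$m'(0)=0$ and $m'(1)=1$. The remainder $r$ is orthogonal to $m''$, whose degree
is $n-1$. Likewise $m'$ is orthogonal to $q'$, whose degree is at most $n-2$.
Hence
\[
r(1)=\int_0^1(rm')'=\int_0^1r'm'=\int_0^1g'm'=-\int_0^1g''m,
\]
and $|r(1)|\le\|g''\|\,\|m\|$. The four Legendre polynomials in $m$ are
mutually orthogonal, so
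\[
\|m\|^2=\frac1{8(4n^2-1)}\Big(\frac1{2n+3}+\frac1{2n-3}\Big)
=\frac{n}{32n^4-80n^2+18}\le\frac1{20n^3},
\]
where the last step uses $12n^2\ge80$ for $n\ge3$.\qed

\end{document}
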